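\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Hartogs}{Hartogs' Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sat}{\operatorname{Sat}}

\begin{document}

\title[Forelli's theorem for vector fields]{A short proof of Forelli's theorem for holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A10, 32M25}
\keywords{Forelli's theorem, holomorphic vector fields, polynomial approximation}

\begin{abstract}
We give a short proof of the following theorem of Kim, Poletsky and
Schmalz. Near a critical point $p$, let a holomorphic vector field be
equivalent to a diagonal linear field whose eigenvalues have positive
ratios. If a function is holomorphic along the integral curves and
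has an asymptotic Taylor series at $p$, then it is holomorphic near
$p$, and hence near every integral curve that accumulates at $p$.

The function is shown to be a uniform limit of holomorphic polynomials
near $p$ by moving the line of integration in one Cauchy integral.
\end{abstract}
\maketitle

\section{Introduction}

By Forelli's theorem \cite{F}, a function on a ball in $\C^N$ is
holomorphic if it is smooth at the center and holomorphic on each
complex line through the center. Chirka \cite{Ch} and Joo, Kim and
Schmalz \cite{JKS1} replaced the lines by more general families of
disks. Kim, Poletsky and Schmalz \cite{KPS} replaced them by the
integral curves of a holomorphic vector field $F$. They assumed that
$F$ is linearizable at a critical point $z_0$, with a diagonal matrix
whose eigenvalues have positive ratios. Their theorem says that a
function $\phi$ which is holomorphic along these curves and has a
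Taylor series at $z_0$ is holomorphic on the set saturated by $z_0$.
(The definitions are recalled in Sections \ref{S:lin} and
\ref{S:man}.) Away from $z_0$ the function is not assumed to be
continuous, or even measurable.

The proof in \cite{KPS} has two stages, as Forelli's does. First the
Taylor series is shown to contain no conjugate variables, and then it
is shown to converge to $\phi$. Both stages rest on a theory of
asymptotic expansions on a half-plane, which includes uniqueness
theorems and Cauchy inequalities for the coefficients. Cho's
localization of the theorem \cite{C1} builds on the same theory.
A second proof, which also covers non-diagonalizable fields, was found
by Joo, Kim and Schmalz \cite{JKS2}. It keeps a separate formal stage
and then applies a Phragm\'en--Lindel\"of argument to the components
of $\bar\partial\phi$. As its authors note, it requires $\phi$ to be
$C^2$ near $z_0$, so it does not give the full theorem of \cite{KPS}.
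Both proofs are surveyed in \cite{C2}.

Here we prove the full theorem with neither of the two stages. We
integrate $\phi$ along an integral curve, over the line $\re\zeta=s$
in complex time, against a kernel containing the factor $e^{n\zeta}$.
Moving the line to the left shows that the integral is
$\phi(z)+O(e^{-n})$. Moving it to $+\infty$ removes the Taylor
remainder and all terms with conjugate variables at once, and leaves a
holomorphic polynomial in $z$. Thus $\phi$ is a uniform limit of
holomorphic polynomials near $z_0$. This argument occupies Sections
\ref{S:int} and \ref{S:lin}, and needs only the residue theorem and
Weierstrass' theorem on uniform limits. In Section \ref{S:man} we pass
from a neighborhood of $z_0$ to the saturated set by the classical
lemma of Hartogs. That last step is the one in \cite{KPS}.

The one-variable devices we use are old. The integral is a variant of
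Perron's formula for Dirichlet series (see \cite{HR}). Suppressing
part of a contour by an exponential factor goes back to Carleman
\cite{Ca}, and such factors appear in the maximum principle arguments
of \cite{KPS} and \cite{JKS2}. For $N=1$ the resulting polynomials are
of the kind used by Babenko \cite{B} to approximate bounded analytic
functions. What we add is the observation that the same integral
discards the conjugate variables, and so proves holomorphy directly.

\section{Integrals over vertical lines}\label{S:int}

Let $n$ be a positive integer, and let $s=-1$ or $s\ge1$. For a
bounded continuous function $g$ on the line $\re\zeta=s$, oriented
upward, put
$$I_{n,s}[g]=\frac1{2\pi i}\int_{\re\zeta=s}
g(\zeta)\,\frac{2e^{n\zeta}}{\zeta(\zeta+2)}\,d\zeta.$$
For $\zeta=s+it$ we have $|\zeta(\zeta+2)|\ge1+t^2$. Therefore the
integral converges and
\begin{equation}\label{e:bound}
|I_{n,s}[g]|\le e^{ns}\sup_{\re\zeta=s}|g(\zeta)|.
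\end{equation}

\begin{Lemma}\label{L:int}
Let $s\ge1$.

1) If $f$ is holomorphic in a neighborhood of the half-plane
$\re\zeta\ge-1$ and $|f|\le B$ on this half-plane, then
$$|f(0)-I_{n,s}[f]|\le Be^{-n}.$$

2) For real numbers $a$ and $b$,
$$I_{n,s}[e^{-a\zeta-b\bar\zeta}]=e^{-2bs}\,I_{n,1}[e^{(b-a)\zeta}].$$
\end{Lemma}

\begin{proof}
1) In the strip $-1\le\re\zeta\le s$ the integrand is
$O(|\im\zeta|^{-2})$ at infinity. Its only possible pole there is at
$0$, with residue $f(0)$. Hence $I_{n,s}[f]-I_{n,-1}[f]=f(0)$, and
$|I_{n,-1}[f]|\le Be^{-n}$ by \eqref{e:bound}.

2) On the line of integration $\bar\zeta=2s-\zeta$, so the left side
equals $e^{-2bs}I_{n,s}[e^{(b-a)\zeta}]$. The new integrand is
holomorphic in the strip $1\le\re\zeta\le s$ and is
$O(|\im\zeta|^{-2})$ there. By Cauchy's theorem the line may be moved
to $\re\zeta=1$.
\end{proof}

\section{Diagonal linear systems}\label{S:lin}

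Let $\phi$ be a complex-valued function defined near $0\in\C^N$. As
in \cite{KPS}, $\phi$ is said to \emph{have a Taylor series} at $0$ if
there are numbers $a_{km}$, indexed by pairs of multi-indices, such
that for each $n\ge0$
\begin{equation}\label{e:taylor}
\phi(z)=\sum_{|k|+|m|\le n}a_{km}z^k\bar z^m+o(|z|^n),\qquad z\to0.
\end{equation}
The remainder is understood to vanish at $z=0$. The numbers $a_{km}$
are unique, and the case $n=0$ shows that $\phi$ is bounded near $0$.

\begin{Theorem}\label{T:lin}
Let $A$ be a diagonal matrix whose eigenvalues are non-zero and have
positive ratios. Suppose that $\phi$ has a Taylor series at $0$ and is
holomorphic along the solutions of $z'=Az$. Then $\phi$ is holomorphic
in a neighborhood of $0$. In particular, its Taylor series contains no
conjugate variables and converges to $\phi$ near $0$.
\end{Theorem}

\begin{proof}
Multiplying $A$ by a non-zero complex number only reparametrizes the
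solutions. So we may take
$A=-\operatorname{diag}(\alpha_1,\dots,\alpha_N)$ with real
$\alpha_j\ge1$. We write $(\alpha,k)=\sum_j\alpha_jk_j$.

Choose a ball $\Omega$ about $0$ and a constant $B$ with $|\phi|\le B$
on $\Omega$. The matrices $e^{\zeta A}$, $\re\zeta\ge-1$, are
uniformly bounded, so they all map some smaller ball $U$ about $0$
into $\Omega$. Fix $z\in U$ and $n\ge1$. The function
$f(\zeta)=\phi(e^{\zeta A}z)$ satisfies the hypotheses of Lemma
\ref{L:int}(1), whence
\begin{equation}\label{e:left}
|\phi(z)-I_{n,s}[f]|\le Be^{-n}\qquad\text{for all }s\ge1.
\end{equation}

On the line $\re\zeta=s\ge1$ we have $|e^{\zeta A}z|\le e^{-s}|z|$.
So \eqref{e:taylor} gives
$$f(\zeta)=\sum_{|k|+|m|\le n}a_{km}z^k\bar z^m\,
e^{-(\alpha,k)\zeta-(\alpha,m)\bar\zeta}+r(\zeta),$$
where $r$ is continuous and $\sup_{\re\zeta=s}|r(\zeta)|=o(e^{-ns})$
as $s\to\infty$. Apply $I_{n,s}$ to this finite sum and let
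$s\to\infty$. By \eqref{e:bound}, $I_{n,s}[r]\to0$. By Lemma
\ref{L:int}(2), the contribution of the term with indices $k,m$ is
$e^{-2(\alpha,m)s}$ times a number independent of $s$. It therefore
tends to $0$ if $m\ne0$ and does not depend on $s$ if $m=0$. Thus
$$\lim_{s\to\infty}I_{n,s}[f]
=\sum_{|k|\le n}I_{n,1}[e^{-(\alpha,k)\zeta}]\,a_{k0}\,z^k=:Q_n(z).$$

The coefficients of $Q_n$ do not depend on $z$, so $Q_n$ is a
holomorphic polynomial. By \eqref{e:left},
$$|\phi(z)-Q_n(z)|\le Be^{-n}\qquad\text{for all }z\in U,\ n\ge1.$$
Hence $\phi$ is holomorphic on $U$. The last assertion follows from
the uniqueness of the numbers $a_{km}$.
\end{proof}

\section{Vector fields on manifolds}\label{S:man}

Let $F$ be a holomorphic vector field on an $N$-dimensional complex
manifold $M$. A function $\phi$ on $M$ is \emph{$F$-holomorphic} if
$\phi\circ\gamma$ is holomorphic for every complex integral curve
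$\gamma$ of $F$. For a critical point $z_0$ of $F$, the \emph{saturated
set} $\Sat(z_0,F)$ is the union of those maximal integral curves which
meet every neighborhood of $z_0$. The field is \emph{linearizable} at
$z_0$, with matrix $A$, if $F(z)=Az$ in some holomorphic coordinates
centered at $z_0$. Condition \eqref{e:taylor} is preserved by
holomorphic changes of coordinates, as one sees by substituting their
power series. So it makes sense to speak of a Taylor series at $z_0$.

We use the following classical result (\cite{H}; see also
\cite[Ch.~I]{Sh}).

\begin{Hartogs}
Let $W\subset\C^N$ be open and let $\Delta'\subset\Delta$ be open
disks centered at $0\in\C$. If a function $u$ on $W\times\Delta$ is
holomorphic on $W\times\Delta'$, and $u(w,\cdot)$ is holomorphic on
$\Delta$ for each $w\in W$, then $u$ is holomorphic on
$W\times\Delta$.
\end{Hartogs}

The next lemma is Lemma 6.1 of \cite{KPS}. We prove it by the same
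idea, using the local flow in place of rectifying coordinates.

\begin{Lemma}\label{L:spread}
Let $\phi$ be $F$-holomorphic, and let $V$ be the largest open subset
of $M$ on which $\phi$ is holomorphic. Then every maximal integral
curve $L$ that meets $V$ is contained in $V$.
\end{Lemma}

\begin{proof}
We may assume that $L$ is not a point, and we give it its topology as
a connected Riemann surface. The set $L\cap V$ is open in $L$, so it
suffices to show that it contains every point $q$ of its closure in
$L$.

Take a coordinate neighborhood $W$ of $q$ and a disk $\Delta$ about
$0$ such that the flow $\Phi_t(w)$ of $F$ is defined and holomorphic
for $(w,t)\in W\times\Delta$. There is a small $\tau\in\Delta$ for
which $p=\Phi_{-\tau}(q)$ lies in $V\cap W$. By continuity, there are
a neighborhood $W'\subset W$ of $p$ and a disk $\Delta'\subset\Delta$
about $0$ such that $\Phi_t(w)\in V$ on $W'\times\Delta'$. Hartogs'
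Lemma now applies to $u(w,t)=\phi(\Phi_t(w))$ on $W'\times\Delta$, and
shows that $\phi\circ\Phi_\tau$ is holomorphic on $W'$. Since
$\Phi_\tau$ maps a neighborhood of $p$ biholomorphically onto a
neighborhood of $q$, we get $q\in V$.
\end{proof}

We arrive at the main theorem of \cite{KPS}.

\begin{Theorem}\label{T:main}
Let $z_0$ be an isolated critical point of a holomorphic vector field
$F$ on a complex manifold $M$. Assume that $F$ is linearizable at
$z_0$ with a diagonalizable matrix whose eigenvalues have positive
ratios. Then every $F$-holomorphic function $\phi$ on $M$ with a
Taylor series at $z_0$ is holomorphic in a neighborhood of $z_0$ and
on $\Sat(z_0,F)$.
\end{Theorem}

\begin{proof}
Choose coordinates centered at $z_0$ in which $F(z)=Az$ with $A$
diagonal. Theorem \ref{T:lin} shows that the open set $V$ of Lemma
\ref{L:spread} contains $z_0$. So each of the curves that make up
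$\Sat(z_0,F)$ meets $V$, and by that lemma lies in $V$.
\end{proof}

\section{Two remarks}

The proof did not require the values of the coefficients of $Q_n$, but
they are easy to find. Closing the contour to the left or to the right
shows that $I_{n,1}[e^{-a\zeta}]$ equals $1-e^{-2(n-a)}$ for $a<n$ and
$0$ for $a\ge n$. Hence
$$Q_n(z)=\sum_{(\alpha,k)<n}\bigl(1-e^{-2(n-(\alpha,k))}\bigr)a_{k0}z^k.$$
For $N=1$ and $\alpha_1=1$ the multipliers are $1-\rho^{2(n-k)}$ with
$\rho=e^{-1}$. This is the connection with \cite{B} mentioned in the
introduction.

The hypothesis on the eigenvalues enters only through the
normalization $\alpha_j\ge1$. This keeps $e^{\zeta A}z$ near the
origin for $\zeta$ in a whole half-plane, and gives the decay, as
$s\to\infty$, of the remainder and of the terms with $m\ne0$. The
examples in \cite[Section 7]{KPS} show that the theorem fails for
negative and for non-real ratios, even for $C^\infty$ functions.

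\end{document}
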